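\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Fp}{\overline{\mathbb{F}}_p}
\newcommand{\cc}{\mathit{cc}}
\newcommand{\e}{\varepsilon}

\title{\large\textbf{CONJUGACY GROWTH IN DIHEDRAL AND SPHERICAL\\ ARTIN GROUPS}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the conjugacy growth series of a dihedral Artin group $G(m)$, $m\geq 3$, is transcendental for almost every finite generating set. The same holds for every irreducible spherical Artin group of rank at least two, and so for the braid groups. We also treat three classical generating sets. For $G(m)$ with the free product generators or the Artin generators, the series has a natural boundary and is therefore not D-finite. For every non-abelian spherical Artin group with the Garside generators, we find the asymptotics of conjugacy growth and deduce transcendence.

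\medskip
\noindent 2020 Mathematics Subject Classification: 20E45, 20F36, 20F69, 05A15.

\noindent\emph{Keywords}: Conjugacy growth, Artin groups, braid groups, generic generating sets.
\end{abstract}

\section{Introduction}

Given a group $G$ and a finite generating set $X$, write $c(n)=c_{G,X}(n)$ for the number of conjugacy classes whose shortest elements have length $n$. The power series $C(z)=\sum c(n)z^n$ is the \emph{conjugacy growth series}. It is rational when $G$ is virtually abelian \cite{Evetts}. It is transcendental for all generating sets of non-elementary hyperbolic groups \cite{AC} and of Heisenberg groups \cite{Van}. It is also transcendental for non-elementary groups with a contracting element in the Cayley graph \cite{GY,CG}, and for acylindrically hyperbolic groups whose word metric has purely exponential growth \cite{DY}. Much of this work is motivated by a conjecture of Ciobanu, Evetts and Ho.

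\begin{conj}[{\cite[Conjecture 7.2]{CEH}}]\label{conj}
If $G$ is finitely presented and not virtually abelian, then $C(z)$ is transcendental.
\end{conj}

This paper concerns Artin groups of spherical type, which include the braid groups $B_n$ and the dihedral Artin groups $G(m)=\langle a,b\mid {}_m(a,b)={}_m(b,a)\rangle$, $m\geq3$. Here ${}_m(a,b)$ is the alternating word of length $m$ that starts with $a$. The non-abelian groups in this family have exponential growth and infinite centre, so the results above do not apply to them. The closest earlier work is by Ciobanu and Crowe \cite{CC}, who proved transcendence for $G(m)$ with respect to one generating set, the \emph{free product generators} (Definition~\ref{def:fp}). We extend their theorem to almost all generating sets and to all ranks, and we strengthen its conclusion.

Let $A$ be an irreducible spherical Artin group of rank at least two. Its centre is infinite cyclic, generated by $\zeta$ say. Let $g\mapsto\bar g$ be the quotient map to $A/\langle\zeta\rangle$, and let $\psi\colon A\to\Q$ be the exponent sum, scaled so that $\psi(\zeta)=1$. For a finite inverse-closed generating set $S\ni 1$ of $A/\langle\zeta\rangle$ and an integer $M\geq1$, put
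\begin{equation}\label{eq:box}
B(S,M)=\{g \mid \bar g\in S,\ |\psi(g)|\leq M\}.
\end{equation}
These sets are finite, and every finite generating set of $A$ lies in one of them. Our main result is the following.

\begin{thm}\label{thm:generic}
Let $A$ be an irreducible spherical Artin group of rank at least two, for instance $G(m)$ with $m\geq3$ or $B_n$ with $n\geq 3$.
\begin{enumerate}
\item[(i)] Fix any $S$ as above. Let $\pi_M$ be the proportion of inverse-closed subsets of $B(S,M)$ that either fail to generate $A$ or have an algebraic conjugacy growth series. Then $\sum_M\pi_M<\infty$. In particular, $\pi_M\to0$.
\item[(ii)] Let $X\ni1$ be any finite inverse-closed generating set of $A$. The conjugacy growth series with respect to $\{x\zeta^k\mid x\in X,\ |k|\leq N\}$ is transcendental for all integers $N\geq\max_{x\in X}|\psi(x)|$, with at most one exception.
\end{enumerate}
\end{thm}

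The proof also applies to every central extension of a non-elementary hyperbolic group by $\Z$, such as a torus knot group (Theorem~\ref{thm:central}). In rank at least three it uses an estimate from the preprint \cite{DY}. In rank two it uses only published results.

Theorem~\ref{thm:generic} does not decide any one prescribed generating set, so we treat the classical ones separately.

\begin{thm}\label{thm:dihedral}
Let $m\geq3$, and give $G(m)$ either the free product generators or the Artin generators $\{a,b\}$. Then $C(z)$ continues analytically along every path in the open unit disc that avoids a certain discrete set, and its logarithmic branch points accumulate at every point of the unit circle. In particular, $C(z)$ is not D-finite, and hence is transcendental.
\end{thm}

For the free product generators this sharpens the main theorem of \cite{CC}. For the Artin generators we know of no earlier proof of transcendence.

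\begin{thm}\label{thm:garside}
The conjugacy growth series of every non-abelian spherical Artin group is transcendental with respect to the Garside generators.
\end{thm}

Most earlier proofs of transcendence show that $c(n)$ is comparable to $\alpha^n/n$, which is impossible for an algebraic series \cite{Flajolet}. As was observed in \cite{CC}, the centre can cancel the factor $1/n$. For the Garside generators it does so, and the obstruction moves to the second term.

\begin{prop}\label{prop:asymp}
Let $A$ be an irreducible spherical Artin group of rank at least two, with the Garside generators. Then
\[
c(n)=\frac{\alpha^n}{e}\left(1+\frac{\alpha+1}{\alpha-1}\cdot\frac1n+O(n^{-2})\right),
\]
where $\alpha>1$ is the growth rate of Garside normal forms and $e\in\{1,2\}$ is the order of conjugation by the Garside element.
\end{prop}

For Theorem~\ref{thm:generic} we avoid such asymptotics altogether. We show that stretching a typical generating set along the centre changes its series by a multiple of a fixed series coming from $A/\langle\zeta\rangle$. That series is transcendental for an arithmetic reason.

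We do not prove Conjecture~\ref{conj} for every finite generating set, even for $G(3)$. In particular, our results leave open the Artin generators of $B_n$ for $n\geq4$.

The paper is organised as follows. Section~\ref{sec:prel} contains two transcendence criteria and background on Artin groups. We find conjugacy representatives for dihedral Artin groups in Section~\ref{sec:dih}, and for spherical Artin groups in Section~\ref{sec:sph}. We count these in Section~\ref{sec:growth}, proving Theorems~\ref{thm:dihedral} and~\ref{thm:garside} and Proposition~\ref{prop:asymp}. Section~\ref{sec:generic}, which is independent of Sections~\ref{sec:dih}--\ref{sec:growth}, proves Theorem~\ref{thm:generic}.

\section{Preliminaries}\label{sec:prel}

Generating sets are always finite and closed under inversion; when we list one, we omit the inverses.

\subsection{Conjugacy growth and transcendence}

The length of a conjugacy class $[g]$ is the least word length of its elements. We write $\cc(n)=\cc_{G,X}(n)$ for the number of classes of length at most $n$, so that $\sum\cc(n)z^n=C(z)/(1-z)$. The notation $u\asymp v$ means that $u/v$ eventually lies between two positive constants.

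A power series is \emph{algebraic} if it satisfies a non-zero polynomial equation over $\Q(z)$, and \emph{transcendental} otherwise. It is \emph{D-finite} if it satisfies a non-zero linear differential equation with polynomial coefficients. Algebraic series are D-finite, and the analytic continuation of a convergent D-finite series has only finitely many singular points \cite[Appendix B]{FS}.

\begin{lemma}[{cf.\ \cite[Theorem D]{Flajolet}}]\label{lem:flajolet}
If $u_n\asymp\gamma^nn^{-k}$ with $\gamma>0$ and $k$ a positive integer, then $\sum u_nz^n$ is not algebraic over $\C(z)$.
\end{lemma}

\begin{proof}
The $(k-1)$st derivative is comparable to $-\log(1-\gamma z)$ as $z\uparrow1/\gamma$. No function with a Puiseux expansion behaves in this way.
\end{proof}

The second criterion follows from Andr\'e's theorem that a series with integer coefficients and algebraic derivative is itself algebraic \cite{Andre}; the rational case is due to P\'olya. The case we need has a short proof by reduction modulo $p$, a method surveyed in \cite{BCR}.

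\begin{lemma}\label{lem:andre}
Let $f\in\Z[[z]]$ have radius of convergence $\rho\in(0,\infty)$, and suppose that $f'(z)\asymp(\rho-z)^{-1}$ as $z\uparrow\rho$. Then $f'$ is transcendental.
\end{lemma}

\begin{proof}
Suppose that $P(z,f')=0$ with $P\in\Z[z,y]$ irreducible. The field $\Q$ is algebraically closed in $\Q(z,f')\subseteq\Q((z))$, so $P$ is absolutely irreducible. As $f'$ is unbounded near $\rho$, the leading coefficient of $P$ in $y$ vanishes at $\rho$, and $\rho$ is algebraic. The Puiseux expansion of $f'$ at $\rho$ is therefore a series $\xi\in\overline\Q((t))$, where $t^r=z-\rho$. Its leading term is $\kappa(z-\rho)^{-1}$ with $\kappa\neq0$.

Take a large prime $p\nmid r$. By the Noether--Ostrowski theorem, $P$ remains irreducible over $\Fp$, and it is separable in $y$. By Eisenstein's theorem, we can reduce $\xi$ modulo a prime above $p$, and $\kappa$ remains non-zero. The reductions of $f'$ and $\xi$ are then roots of the same irreducible separable polynomial over $\Fp(z)$. They generate isomorphic extensions, and the isomorphism commutes with $\partial=d/dz$, because derivations extend uniquely to separable extensions.

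Now $\partial^{p-1}f'=\partial^pf$ vanishes modulo $p$, since $p$ divides any product of $p$ consecutive integers. But the coefficient of $(z-\rho)^{-p}$ in $\partial^{p-1}\xi$ is $(p-1)!\,\kappa$, which does not vanish. This is a contradiction.
\end{proof}

\subsection{Artin groups}

\begin{defn}[\cite{CC}]\label{def:fp}
The \emph{free product generators} $\{x,y\}$ of $G(m)$ are defined as follows. For odd $m$ they are $x={}_m(a,b)$ and $y=ab$, giving $G(m)=\langle x,y\mid x^2=y^m\rangle$. For $m=2p$ they are $x=ab$ and $y=a$, giving $G(m)=\langle x,y\mid [x^p,y]\rangle$.
\end{defn}

An Artin group $A$ is \emph{spherical} if its Coxeter group is finite. It is then a direct product of irreducible spherical Artin groups. We recall its Garside structure; see \cite{Charney,Foundations}.

Write $g\preccurlyeq h$ if $g^{-1}h$ is a product of Artin generators. This is a lattice order, with meet $\wedge$. The Garside element $\Delta$ is the join of the Artin generators, which are also called \emph{atoms}. The automorphism $\tau(g)=\Delta^{-1}g\Delta$ permutes the atoms and has order $e\in\{1,2\}$. An element $s$ is \emph{simple} if $1\preccurlyeq s\preccurlyeq\Delta$, and \emph{proper} if also $s\neq1,\Delta$. The non-trivial simple elements are the \emph{Garside generators}. We put $\partial s=s^{-1}\Delta$, and call $s$ a \emph{coatom} if $\partial s$ is an atom.

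Let $\Gamma$ be the directed graph on the proper simple elements with an edge $s\to t$ whenever $\Delta\wedge st=s$. Each $g\in A$ has a unique \emph{normal form} $\Delta^ps_1\cdots s_\ell$ in which $s_1\to\dots\to s_\ell$ is a path in $\Gamma$. The $s_i$ are the \emph{factors} of $g$, and $\ell$ is its \emph{canonical length}. We put $\inf g=p$ and $\sup g=p+\ell$. We use the following facts.

\begin{enumerate}
\item[(G1)] We have $\Delta^i\preccurlyeq g\preccurlyeq\Delta^j$ if and only if $i\leq\inf g$ and $\sup g\leq j$. The function $\inf$ is superadditive and $\sup$ is subadditive. The factors of $g^{-1}$ are $\tau^{-p-\ell}(\partial s_\ell),\dots,\tau^{-p-1}(\partial s_1)$.
\item[(G2)] Let $s_1\cdots s_\ell$ be a normal form and let $u_0$ be simple. Define $t_i=\Delta\wedge u_{i-1}s_i$ and $u_i=t_i^{-1}u_{i-1}s_i$. Then $u_i$ is a suffix of $s_i$, and $t_1\cdots t_\ell u_\ell$ is the normal form of $u_0s_1\cdots s_\ell$, except that $t_1$ may be $\Delta$ and $u_\ell$ may be trivial.
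\item[(G3)] Each conjugacy class contains \emph{super summit} elements, which simultaneously maximise $\inf$ and minimise $\sup$ over the class \cite{EM,Picantin}.
\item[(G4)] If $A$ is irreducible of rank at least two, then $\Gamma$ is strongly connected \cite{GT}.
\end{enumerate}

In the situation of (G4), $\Gamma$ has a loop at each atom. Its adjacency matrix is therefore primitive, with Perron eigenvalue $\alpha>1$.

\section{Dihedral Artin groups: $G(m)$}\label{sec:dih}

\subsection{Three presentations}

We handle both generating sets of $G(m)$ at once, by working in one of the three groups $K$ of Table~\ref{table}. In each of them $\zeta$ is central, and some homomorphism $K\to\Z$ is non-zero on $\zeta$. In cases (O) and (E), $K$ is $G(m)$ with the free product generators, for $m$ odd and $m=2p$ respectively. Case (S) accounts for the Artin generators. In that case only, we give the letters $y^{\pm1}$ length zero.

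\begin{table}[ht]
\centering\footnotesize
\begin{tabular}{|c|c|c|c|c|c|c|}
\hline
Case & Relations of $K=\langle x,y\rangle$ & $\zeta$ & $K/\langle\zeta\rangle$ & Syllables $\sigma$ & $f_\sigma(k)$ & $q$\\
\hline\hline
(O) & $x^2=y^m$ & $x^2$ & $C_2*C_m$ & $xy^i$, $0<i<m$ & $\min\limits_{u+v=k}(|1+2u|+|i+mv|)$ & $2$\\
\hline
(E) & $[x^p,y]=1$ & $x^p$ & $C_p*\Z$ & $x^iy^v$, $0<i<p$, $v\neq0$ & $|i+pk|+|v|$ & $p$\\
\hline
(S) & $[x^m,y]=y^2=1$ & $x^m$ & $C_m*C_2$ & $x^iy$, $0<i<m$ & $|i+mk|$ & $m$\\
\hline
\end{tabular}
\caption{Syllables and their length functions}\label{table}
\end{table}

\begin{lemma}\label{lem:S}
In case (S), let $\e\colon K\to\{\pm1\}$ send $x$ and $y$ to $-1$. Then $\ker\e\cong G(m)$, with $a=xy$ and $b=yx$. For $g\in G(m)$, the length over $\{a,b\}$ of the $G(m)$-class of $g$ equals the length of its $K$-class.
\end{lemma}

\begin{proof}
Form the semidirect product of $G(m)$ with an involution $y$ exchanging $a$ and $b$, and put $x=ay$. Then ${}_m(a,b)=x^my^m$ and ${}_m(b,a)=yx^my^{m+1}$, so the Artin relation becomes $[x^m,y]=1$. The semidirect product is thus $K$, and $G(m)=\ker\e$.

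Each of $a^{\pm1},b^{\pm1}$ uses one letter $x^{\pm1}$. Conversely, given a word over $x,y$ representing an element of $G(m)$, we can replace $x$ by $ay$ and move every $y$ to the right. So the two lengths agree on elements. They agree on classes because conjugation by $y$ preserves length.
\end{proof}

\subsection{Minimal length conjugacy representatives}

A \emph{necklace} is a non-empty word $w=\sigma_1\cdots\sigma_r$ in the syllables of Table~\ref{table}, up to cyclic permutation. We put $r(w)=r$ and
\[
f_w(k)=\min\{f_{\sigma_1}(k_1)+\dots+f_{\sigma_r}(k_r)\mid k_1+\dots+k_r=k\},\qquad
\Phi_w(z)=\sum_{k\in\Z}z^{f_w(k)}.
\]
Every necklace is uniquely a power $w_0^s$ of a primitive one. A conjugacy class of $K$ is \emph{elliptic} if its image in $K/\langle\zeta\rangle$ meets a free factor.

\begin{prop}\label{prop:dihreps}
The map $(w,k)\mapsto[w\zeta^k]$ is a bijection from pairs consisting of a necklace and an integer to the non-elliptic classes of $K$. The class $[w\zeta^k]$ has length $f_w(k)$. Every elliptic class has a shortest representative $x^uy^v$ in which one of the two powers is central.
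\end{prop}

\begin{proof}
By the conjugacy theorem for free products, necklaces parametrise the classes of $K/\langle\zeta\rangle$ that meet no free factor. For fixed $w$, the elements $w\zeta^k$ have distinct images in $\Z$, so they are pairwise non-conjugate. This gives the bijection. Distributing $\zeta^k$ among the powers of $x$ and $y$ in $w$ shows that the length is at most $f_w(k)$.

Conversely, among the shortest cyclic words representing a given class, choose one with the fewest blocks, a block being a maximal power of $x$ or of $y$. If a central block is not the only block in its letter, we can move it and merge it with another. This reduces the number of blocks without increasing the length, which is impossible.

So there are two possibilities. The word may be $x^uy^v$ with one power central, and then the class is elliptic. Otherwise it has at least two blocks, none central, and its image in the free product is cyclically reduced. The class is then some $[w\zeta^k]$. The blocks differ from those of $w$ by powers of $\zeta$ whose exponents sum to $k$, so the word has length at least $f_w(k)$.
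\end{proof}

In case (S) with $m$ even, define for $w=w_0^s$
\begin{equation}\label{eq:chi}
\chi(w)=\frac1s\sum_{d\mid s}\varphi(d)\,\e(w_0)^{s/d},
\end{equation}
where $\varphi$ is Euler's function. If $\e(w_0)=1$, then $\chi(w)=1$. If $\e(w_0)=-1$, then $\chi(w)=-1$ for odd $s$ and $\chi(w)=0$ for even $s$.

\begin{cor}\label{cor:series}
Up to adding a rational function whose poles lie on the unit circle, the conjugacy growth series of $G(m)$ equals
\begin{enumerate}
\item[(i)] $\sum_w\Phi_w(z)$ for the free product generators;
\item[(ii)] $\frac12\sum_w\big(\Phi_w(z)+(-1)^{r(w)}\Phi_w(-z)\big)$ for the Artin generators and $m$ odd;
\item[(iii)] $\sum_w(1+\chi(w))\Phi_w(z)$ for the Artin generators and $m$ even.
\end{enumerate}
\end{cor}

\begin{proof}
In case (S), a $K$-class contained in $G(m)$ splits into two $G(m)$-classes if the centraliser of one of its elements lies in $G(m)$, and is a single class otherwise.

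Consider first the elliptic classes. In case (E), the classes $[y^v\zeta^k]$ have length $|v|+p|k|$. All the other elliptic classes form finitely many families $[g\zeta^k]$. By Proposition~\ref{prop:dihreps}, the length in each family is affine in $k$ for large positive $k$ and for large negative $k$. In case (S), membership of $G(m)$ and splitting depend only on $g$ and the parity of $k$. So the elliptic classes contribute a rational function as claimed, and (i) follows.

Now let $w=w_0^s$ in case (S). The centraliser of $w$ in the free product is generated by $w_0$, so the centraliser of $w\zeta^k$ in $K$ is $\langle w_0,\zeta\rangle$. Also $\e(w\zeta^k)=(-1)^{r(w)+f_w(k)}$. If $m$ is odd, then $\zeta\notin G(m)$, so no class splits, and we obtain (ii). If $m$ is even, then $\zeta\in G(m)$. The $K$-class then contributes $2$ classes if $\e(w_0)=1$, one class if $\e(w_0)=-1$ and $s$ is even, and none otherwise. This is (iii).
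\end{proof}

\section{Spherical Artin groups}\label{sec:sph}

Throughout this section, $A$ is irreducible and spherical of rank at least two. For braid groups, Caruso and Wiest \cite{CaW} showed that generic elements are conjugate to rigid ones, and Gonz\'alez-Meneses and Valladares \cite{GMV} showed that they have as few rigid conjugates as possible. We need versions of both statements in all spherical types. The idea, as in \cite{CaW,GT}, is that certain factors stop changes from propagating along a normal form.

\subsection{Normal forms of products}

\begin{lemma}\label{lem:barrier}
Let $g$ have factors $s_1,\dots,s_\ell$, and let $u$ be simple.
\begin{enumerate}
\item[(i)] If $s_i$ is an atom, then the last $\ell-i$ factors of $ug$ are $s_{i+1},\dots,s_\ell$.
\item[(ii)] If $s_\ell$ is an atom and $\sup(ug)=\sup g+1$, then the last factor of $ug$ is $s_\ell$.
\item[(iii)] If $s_i$ is a coatom, then the first $i-1$ factors of $gu$ are $\tau^k(s_1),\dots,\tau^k(s_{i-1})$ for some $k$.
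\end{enumerate}
\end{lemma}

\begin{proof}
Move $u$ past the power of $\Delta$ and apply (G2). If $s_i$ is an atom, its suffix $u_i$ is $1$ or $s_i$. In the first case, $t_j=s_j$ and $u_j=1$ for all $j>i$. In the second, $t_j=s_{j-1}$ and $u_j=s_j$ for all $j>i$. This proves (i). In (ii) we have $u_\ell\neq1$, so $u_\ell=s_\ell$. For (iii), apply (i) to $(gu)^{-1}=\partial u\cdot\Delta^{-1}g^{-1}$ and use the description of inverses in (G1).
\end{proof}

\subsection{Conjugacy representatives}

An element $x=\Delta^ps_1\cdots s_\ell$ with $\ell\geq1$ is \emph{rigid} if $s_\ell\to\tau^{-p}(s_1)$. Its factors then extend to a bi-infinite path $(s_i)_{i\in\Z}$ in $\Gamma$ with $s_{i+\ell}=\tau^{-p}(s_i)$, which we call the \emph{path of $x$}. For $N\geq1$, the factors of $x^N$ are $N\ell$ consecutive terms of this path, and $\inf x^N=Np$.

Rigid elements are super summit. Indeed, if $y$ is conjugate to $x$, then $N\inf y\leq\inf y^N\leq Np+O(1)$, so $\inf y\leq p$. The argument for $\sup$ is the same.

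We call a rigid element \emph{marked} if its factors include both an atom and a coatom.

\begin{prop}\label{prop:rigid}
Let $x=\Delta^ps_1\cdots s_\ell$ be super summit. If $s_i$ is an atom and $s_j$ is a coatom for some $i<j$, then $x$ is conjugate to a marked rigid element.
\end{prop}

\begin{proof}
The element $x$ is conjugate to $\Delta^py$, where $y=\tau^p(s_{i+1}\cdots s_\ell)\,s_1\cdots s_i$ is a product of $\ell$ simple elements. Since $x$ is super summit, $\inf y=0$ and $\sup y=\ell$. If we build $y$ from $s_1\cdots s_i$ by multiplying on the left by one simple element at a time, then $\sup$ must increase at every step. By Lemma~\ref{lem:barrier}(ii), the last factor of $y$ is $s_i$.

The suffix $v=\tau^p(s_j\cdots s_\ell)\,s_1\cdots s_i$ of $y$ has infimum $0$. Its first factor $\Delta\wedge v$ is therefore proper. It has the coatom $\tau^p(s_j)$ as a prefix, so it equals $\tau^p(s_j)$. Hence the normal form of $y$ is $\tau^p(s_{i+1})\cdots\tau^p(s_{j-1})$ followed by that of $v$. As $s_i\to s_{i+1}$, the element $\Delta^py$ is rigid, and it is marked.
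\end{proof}

\begin{prop}\label{prop:rigidconj}
Two marked rigid elements are conjugate if and only if they have the same infimum and canonical length, and their paths differ by a shift and a power of $\tau$.
\end{prop}

\begin{proof}
Conjugating by $\Delta$ applies $\tau$ to the path, and conjugating by the last factor shifts it. This proves sufficiency.

Let $x$ and $y$ be conjugate marked rigid elements. Both are super summit, so they have the same infimum $p$ and canonical length $\ell$. As $\Delta^2$ is central, we have $xc=cy$ for some product $c$ of $k$ simple elements. Put $g=x^Nc=cy^N$, which has at most $N\ell+k$ factors.

Any $\ell$ consecutive terms of either path include an atom and a coatom. Applying Lemma~\ref{lem:barrier}(i) $k$ times, we see that the last $(N-k)\ell$ factors of $g$ are those of $y^N$. Applying Lemma~\ref{lem:barrier}(iii) $k$ times, we see that the first $(N-k)\ell$ factors of $g$ are those of $x^N$, up to a power of $\tau$. For large $N$, these two ranges share at least $\ell$ positions. Given $p$, any $\ell$ consecutive terms determine the whole path, and the result follows.
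\end{proof}

\section{Conjugacy growth}\label{sec:growth}

\subsection{Conjugacy growth in dihedral Artin groups}

We first compute $\Phi_w$. Each function $f_\sigma$ in Table~\ref{table} is convex. Its \emph{slopes} $f_\sigma(k+1)-f_\sigma(k)$ are integers in $[-q,q]$, equal to $\pm q$ for large $\pm k$. The functions $f_w$, being infimal convolutions, have the same properties.

Put $\lambda(w)=\min f_w\geq1$, and let $\nu(w)$ be the number of zero slopes of $f_w$. For $1\leq j\leq q$, let $\lambda_j^\pm(w)$ be the value of $f_w$ at the unique minimiser of $f_w(k)\mp(j-\frac12)k$. This minimiser is the sum of the corresponding minimisers for the syllables of $w$. Hence $\lambda$, $\nu$ and $\lambda_j^\pm$ are all additive over syllables.

Let $h$ be the least positive slope of any $f_\sigma$. The set of all slopes that occur is symmetric about $0$. So $\lambda_j^\pm=\lambda$ for $j\leq h$, while for $j>h$ we have $\lambda_j^\pm\geq\lambda$, with strict inequality at some syllable.

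Put $g_j=z^j/(1-z^j)$. The minimisers of $f_w$ contribute $(\nu(w)+1)z^{\lambda(w)}$ to $\Phi_w$. For $1\leq j<q$, the stretch of slope $\pm j$ contributes $g_j\,(z^{\lambda_j^\pm(w)}-z^{\lambda_{j+1}^\pm(w)})$. The ray of slope $\pm q$ contributes $g_q\,z^{\lambda_q^\pm(w)}$. Adding these gives
\begin{equation}\label{eq:Phi}
\Phi_w(z)=\left(\nu(w)+\frac{1+z^h}{1-z^h}\right)z^{\lambda(w)}+\sum_{j=h+1}^q(g_j-g_{j-1})\left(z^{\lambda_j^+(w)}+z^{\lambda_j^-(w)}\right).
\end{equation}

We sum over $w$ by P\'olya's method \cite[Section I.2]{FS}. That such sums produce infinitely many singularities is familiar from free groups \cite{Rivin}; the point here is to rule out cancellation.

\begin{proof}[Proof of Theorem~\ref{thm:dihedral}]
For commuting variables $t_\sigma$, extended multiplicatively to necklaces, we have the standard identity
\[
-\log\Big(1-\sum_\sigma t_\sigma\Big)=\sum_{w_0\text{ primitive}}\ \sum_{j\geq1}\frac{t_{w_0}^{\,j}}{j}.
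\]
Let $\mu$ be one of $\lambda,\lambda_j^\pm$. For $d\geq1$, let $\eta_d$ assign a sign to each syllable, extended multiplicatively, and put $U_d(z)=\sum_\sigma\eta_d(\sigma)z^{\mu(\sigma)}$. The identity gives
\begin{equation}\label{eq:polya}
-\sum_{d\geq1}\frac{\varphi(d)}{d}\log\big(1-U_d(z^d)\big)=\sum_{w=w_0^s}\Big(\frac1s\sum_{d\mid s}\varphi(d)\,\eta_d(w_0)^{s/d}\Big)z^{\mu(w)}.
\end{equation}
The bracket takes the following values:
\begin{itemize}
\item it is $1$ if $\eta_d=1$;
\item it is $(-1)^{r(w)+\mu(w)}$ if $\eta_d(\sigma)=(-1)^{d(1+\mu(\sigma))}$;
\item it is $\chi(w)$ if $\eta_d=\e$, by \eqref{eq:chi}.
\end{itemize}
These are the weights needed in Corollary~\ref{cor:series}. To insert a factor $\nu(w)$, replace $z^{\mu(\sigma)}$ by $z^{\mu(\sigma)}u^{\nu(\sigma)}$ and differentiate at $u=1$. The left side of \eqref{eq:polya} then becomes $\sum_d\varphi(d)V_d(z^d)/(1-U_d(z^d))$, where $V_d=\sum_\sigma\eta_d(\sigma)\nu(\sigma)z^{\mu(\sigma)}$.

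Corollary~\ref{cor:series} and \eqref{eq:Phi} now give
\begin{equation}\label{eq:exact}
C(z)=R_0(z)+\sum_{d\geq1}\varphi(d)\,Q_d(z^d)-\sum_{d\geq1}\frac{\varphi(d)}{d}\sum_{i=1}^{I}R_i(z)\log\big(1-U_{i,d}(z^d)\big).
\end{equation}
Here the $R_i$ and $U_{i,d}$ are rational functions without poles in the open unit disc $\mathbb D$. Each $Q_d$ is rational, and its poles in $\mathbb D$ are among the zeros of the $1-U_{i,d}$. Both $Q_d$ and $U_{i,d}$ vanish at $0$ and depend only on the parity of $d$.

Let $\Lambda$ be the finite set of zeros in $\mathbb D$ of all the $1-U_{i,d}$. The set $\Sigma=\{z\mid z^d\in\Lambda\text{ for some }d\geq1\}$ is closed and discrete in $\mathbb D$. On a disc $|z|\leq r<1$, the $d$th terms of \eqref{eq:exact} are holomorphic and $O(dr^d)$ once $d$ is large. So \eqref{eq:exact} continues $C(z)$ along every path in $\mathbb D\setminus\Sigma$.

Put $W(z)=\sum_\sigma z^{\lambda(\sigma)}$. There are at least two syllables, so $W(\rho)=1$ for a unique $\rho\in(0,1)$, and this root is simple. We have $|U_{i,d}(z)|\leq W(|z|)$, so every element of $\Lambda$ has modulus at least $\rho$. Moreover, $U_{i,1}(\rho)=1$ only if $\mu=\lambda$ and all signs are positive, that is, only if $U_{i,1}=W$. Let $R$ be the sum of those $R_i$ for which $U_{i,1}=W$. These terms all come from the first summand of \eqref{eq:Phi}, and each is a positive multiple of $(1+(\pm z)^h)/(1-(\pm z)^h)$. There is at least one, so $R(0)>0$.

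Let $d$ be an odd prime and let $z_0^d=\rho$. Suppose that $z_0^{d'}=\omega\in\Lambda$ with $d'\neq d$. Then $d'/d=\log|\omega|/\log\rho\leq1$, so this number is a fraction with denominator exactly $d$. Since $\Lambda$ is finite, that happens for only finitely many primes. For every other odd prime $d$, only the $d$th terms of \eqref{eq:exact} are singular at $z_0$. Each branch of $C(z)$ near $z_0$ then has the form
\[
-\frac{\varphi(d)}{d}R(z)\log(z-z_0)+(\text{a function meromorphic at }z_0).
\]
As $R\not\equiv0$, the point $z_0$ is a logarithmic branch point. The $d$th roots of $\rho$, for large primes $d$, accumulate at every point of the unit circle.
\end{proof}

\begin{exmp}
For $B_3=G(3)$ with the Artin generators, $W(z)=2z$ and $R(z)=(1+z^2)/(1-z^2)$. For every large prime $d$, each solution of $2z^d=1$ is a logarithmic branch point.
\end{exmp}

\subsection{Conjugacy growth in spherical Artin groups}

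Let $a_\ell(p)$ be the number of conjugacy classes whose super summit elements have infimum $p$ and canonical length $\ell$.

\begin{prop}\label{prop:count}
Let $A$ be irreducible and spherical of rank at least two. There is $\beta\in(1,\alpha)$ such that, uniformly in $p$,
\[
a_\ell(p)=\frac{\alpha^\ell}{e\ell}+O(\beta^\ell).
\]
\end{prop}

\begin{proof}
Call a quantity \emph{negligible} if it is $O(\beta^\ell)$ for some $\beta<\alpha$. Since $\Gamma$ is strongly connected, the number of paths with $\ell$ vertices that avoid a given subpath is negligible \cite[Section 4.4]{LM}. Apply this to a path from an atom to a coatom. By Proposition~\ref{prop:rigid}, only negligibly many of our classes contain no marked rigid element. Likewise, only negligibly many rigid elements of infimum $p$ and canonical length $\ell$ are unmarked.

Let $\Omega$ be the set of paths of all rigid elements with these parameters. Let $T$ be the adjacency matrix of $\Gamma$, and let $P$ be the permutation matrix of $\tau$. Then $|\Omega|=\operatorname{tr}(T^\ell P^p)$. The matrix $P$ commutes with $T$ and fixes its Perron eigenvector, so $|\Omega|-\alpha^\ell$ is negligible.

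The shift $\theta$ and the map $\tau$ act on $\Omega$ through the abelian group with relations $\tau^e=\theta^\ell\tau^p=1$, which has order $e\ell$. Write a non-trivial element of this group as $\theta^d\tau^i$ with $|d|\leq\ell/2$. If $d\neq0$, each path that it fixes is determined by $|d|$ consecutive terms, so there are $O(\alpha^{\ell/2})$ such paths. If $d=0$, the fixed paths avoid an atom moved by $\tau$. Hence all but negligibly many orbits have size $e\ell$, and Proposition~\ref{prop:rigidconj} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:garside}]
Write $A=A_1\times\dots\times A_t\times\Z^d$, where $t\geq1$ and each $A_i$ is irreducible of rank at least two, with constants $\alpha_i,e_i,\beta_i$.

An element $g$ has length at most $n$ if and only if $\Delta^{-q}\preccurlyeq g\preccurlyeq\Delta^{n-q}$ for some $0\leq q\leq n$. Necessity follows from (G1), with $q$ the number of inverse letters. For sufficiency, write $g=\Delta^{-q}s_1\cdots s_n$ with the $s_i$ simple, and absorb one $\Delta^{-1}$ into each of $q$ of them.

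Let $I(p,n)$ be the number of classes that contain an element $g$ with $\Delta^p\preccurlyeq g\preccurlyeq\Delta^{p+n}$, and put $J(n)=\sum_{q=0}^nI(-q,n)$. By (G3), a class with super summit element $g$ is counted in $J(n)$ once for each $q$ with
\[
\max(0,-\inf g)\leq q\leq n-\max(0,\sup g).
\]
Such a $q$ exists exactly when the class has length at most $n$, and in that case the class is counted one time fewer in $J(n-1)$. Therefore
\begin{equation}\label{eq:J}
\cc(n)=J(n)-J(n-1),\qquad C(z)=(1-z)^2\sum_{n\geq0}J(n)z^n.
\end{equation}

The order $\preccurlyeq$ is componentwise, so $I(p,n)=(n+1)^d\prod_iI_{A_i}(p,n)$. By Proposition~\ref{prop:count},
\begin{equation}\label{eq:I}
I_{A_i}(p,n)=\sum_{\ell=0}^n\ \sum_{k=p}^{p+n-\ell}a_\ell(k)=\frac{\alpha_i^n}{e_i}\sum_{j=0}^{n-1}\frac{(j+1)\alpha_i^{-j}}{n-j}+O(n^2\beta_i^n),
\end{equation}
uniformly in $p$. The last sum has the asymptotic expansion
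\[
\sum_{k\geq0}n^{-k-1}\sum_{j\geq0}(j+1)j^k\alpha_i^{-j},
\]
all of whose coefficients are positive. Put $\gamma=\alpha_1\cdots\alpha_t$. It follows that $\gamma^{-n}J(n)$ has an asymptotic expansion $\sum_{k\leq d+1-t}\kappa_kn^k$ in which every $\kappa_k$ is positive.

Let $k_0=\min(-1,d+1-t)$, and let $F(n)$ be the polynomial part of this expansion. Then $J(n)-F(n)\gamma^n\asymp\gamma^nn^{k_0}$. The series $\sum F(n)\gamma^nz^n$ is rational over $\C$, so Lemma~\ref{lem:flajolet} and \eqref{eq:J} show that $C(z)$ is transcendental.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:asymp}]
Put $u_\ell=\alpha^\ell/(e\ell)$. By \eqref{eq:I}, we have $J(n)=\sum_{\ell=1}^n(n+1)(n-\ell+1)u_\ell+O(n^3\beta^n)$. Taking second differences as in \eqref{eq:J} gives
\[
c(n)=(n+1)u_n+2\sum_{\ell<n}u_\ell+O(n^3\beta^n).
\]
Finally, $\sum_{\ell<n}u_\ell=\frac{u_n}{\alpha-1}\,(1+O(1/n))$.
\end{proof}

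\section{Conjugacy growth for generic generating sets}\label{sec:generic}

The goal of this section is the following general form of Theorem~\ref{thm:generic}. A \emph{homogeneous quasimorphism} of defect $\delta$ is a map $\psi\colon G\to\mathbb R$ with $|\psi(gh)-\psi(g)-\psi(h)|\leq\delta$ and $\psi(g^n)=n\psi(g)$ for all $g,h\in G$ and $n\in\Z$. Such a map is constant on conjugacy classes and additive on commuting elements.

\begin{thm}\label{thm:central}
Let $G$ be finitely generated, and let $\zeta\in G$ be central with $H=G/\langle\zeta\rangle$ acylindrically hyperbolic. Suppose that $G$ has a homogeneous quasimorphism $\psi$ of defect $\delta$ with $\psi(\zeta)=1$, and define $B(S,M)$ by \eqref{eq:box}. Then both parts of Theorem~\ref{thm:generic} hold for $G$, with $N\geq\delta+\max_{x\in X}|\psi(x)|$ in part (ii).
\end{thm}

If $A$ is irreducible and spherical of rank at least two, then $A/Z(A)$ is acylindrically hyperbolic \cite{CW}. So Theorem~\ref{thm:generic} is a special case, with $\delta=0$. For $G(m)$ the quotient is a free product of two cyclic groups, and is non-elementary hyperbolic. For any central extension of a non-elementary hyperbolic group by $\Z$, the extension class is bounded \cite{NR}, which provides $\psi$.

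We use repeatedly that the conjugacy classes of $G$ lying over a class $[\bar g]$ of $H$ are the $[g\zeta^k]$, $k\in\Z$. They are distinct, since $\psi(g\zeta^k)=\psi(g)+k$.

\subsection{Conjugacy growth in the quotient}

Let $S$ be a finite generating set of $H$, and let $b_n$ be the size of the ball of radius $n$. Ding and Yang \cite[Section 1.2]{DY} proved that, for every acylindrically hyperbolic $H$ and every such $S$,
\begin{equation}\label{eq:DY}
\cc_{H,S}(n)\asymp b_n/n.
\end{equation}
For hyperbolic $H$, Antol\'in and Ciobanu \cite{AC} had shown that $\cc_{H,S}(n)\asymp\rho^{-n}/n$, where $1/\rho$ is the growth rate. In that case the next result is immediate from Lemma~\ref{lem:andre}. In general we use the standard device of inserting a loxodromic element between two group elements, as in \cite{FSela,GY,DY}.

\begin{prop}\label{prop:quotient}
The series $\sum_n n\,\cc_{H,S}(n)z^n$ is transcendental.
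\end{prop}

\begin{proof}
Let $b(z)=\sum b_nz^n$ have radius of convergence $\rho$; note that $\rho<1$. By \eqref{eq:DY} and Lemma~\ref{lem:andre}, it suffices to show that $b(z)\asymp(\rho-z)^{-1}$ as $z\uparrow\rho$. The lower bound holds because submultiplicativity gives $b_n\geq\rho^{-n}$.

Let $H$ act acylindrically and non-elementarily on a geodesic space with base point $o$, whose Gromov products satisfy the hyperbolicity inequality with constant $\delta_0$. Choose pairwise independent loxodromic elements $u_1,u_2,u_3$ \cite[Theorem 1.1]{Osin}. There is $\kappa$ such that $(u_i^no\mid u_j^no)_o\leq\kappa$ for all $n\in\Z$ and $i\neq j$.

Fix a large $N$, and let $g,h\in H$. At most one $i$ satisfies $(g^{-1}o\mid u_i^No)_o>\kappa+\delta_0$, and at most one satisfies $(ho\mid u_i^{-N}o)_o>\kappa+\delta_0$. Choose a remaining $i$, and put $f=u_i^N$ and $x=gfh$. The broken geodesic through $o,go,gfo,xo$ has Gromov product at most $\kappa+\delta_0$ at both corners, and its middle side is long. Hence $go$ and $gfo$ lie within bounded distance of any geodesic $[o,xo]$, and $d(o,gfo)=d(o,go)+d(o,fo)+O(1)$. These bounds do not depend on $N$.

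Suppose that $(g,h)$ and $(g',h')$ give the same $x$, the same $f$, and the same integer part of $d(o,go)$. Then $g^{-1}g'$ moves both $o$ and $fo$ by an amount bounded independently of $N$. For large $N$, acylindricity leaves boundedly many possibilities for $g^{-1}g'$. Since $d(o,go)=O(|g|)$, the map $(g,h)\mapsto x$ has fibres of size $O(n+1)$ on the set of pairs with $|g|+|h|\leq n$. Its image lies in a ball of radius $n+O(1)$. So the number of these pairs is at most $K(n+1)b_{n+1}$ for some constant $K$.

The generating function of these pairs is $(1-z)b(z)^2$. Thus $(1-\rho)b(z)^2\leq Kb'(z)$ on $(0,\rho)$, that is, $-(1/b)'\geq(1-\rho)/K$. Integrating from $z$ to $\rho$ gives $1/b(z)\geq(1-\rho)(\rho-z)/K$, as required.
\end{proof}

\subsection{Stretching along the centre}

\begin{proof}[Proof of Theorem~\ref{thm:central}(ii)]
Put $L=\delta+\max_{x\in X}|\psi(x)|$, let $S$ be the image of $X$ in $H$, and let $X_N$ be the generating set in the statement. Its ball of radius $n$ is $\{g\zeta^k\mid g\in X^n,\ |k|\leq nN\}$.

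Fix a class of $H$ of length at most $n$. The classes of $G$ that lie over it and meet $X^n$ have their $\psi$-values in $[-nL,nL]$ and in a single coset of $\Z$. Let $v_-$ and $v_+$ be the extreme values. If $N\geq L$, then the classes over it that meet $X_N^n$ are exactly those with $\psi$-value in $[v_--nN,v_++nN]$. There are $v_+-v_-+1+2nN$ of these. Hence, for $N'>N\geq L$,
\[
\cc_{G,X_{N'}}(n)-\cc_{G,X_N}(n)=2(N'-N)\,n\,\cc_{H,S}(n).
\]
By Proposition~\ref{prop:quotient}, the series for $N$ and $N'$ cannot both be algebraic.
\end{proof}

For part (i) we obtain the same identity for random generating sets. The sets for different $M$ will be built from a single random pattern, which prescribes them near the ends of each fibre.

\begin{proof}[Proof of Theorem~\ref{thm:central}(i)]
All intervals in this proof are intervals of integers. Adding $1$ to a generating set does not change the word metric, so we consider only subsets containing $1$.

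\medskip\noindent\emph{Step 1: coupling.}
For $s\in S$, let $t_s$ be the lift of $s$ with $-1<\psi(t_s)\leq0$. The elements of $B(S,M)$ with $\psi>0$ are the $t_s\zeta^{M-i}$ with $s\in S$ and $0\leq i<M$. Choose subsets $P_s\subseteq\Z_{\geq0}$, for $s\in S$, by independent fair coin tosses. Independently, choose a uniformly random inverse-closed subset $X^0\ni1$ of the finite set $\{g\mid\bar g\in S,\ \psi(g)=0\}$. Put
\[
X_M^+=\{t_s\zeta^{M-i}\mid s\in S,\ i\in P_s,\ i<M\},\qquad X_M=X_M^+\cup(X_M^+)^{-1}\cup X^0.
\]
For each $M$, the set $X_M$ is uniformly distributed among the inverse-closed subsets of $B(S,M)$ that contain $1$. Let $E_s=\{i\mid t_s\zeta^{M-i}\in X_M\}$. This is a subset of $[0,2M]$ that agrees with $P_s$ below $M$.

Put $D=\lfloor M/10\rfloor$. Call $M$ \emph{good} if $M\geq10(1+\delta)$ and, for all $s,s'\in S$,
\begin{equation}\label{eq:good}
P_s+P_{s'}\supseteq[D,\infty),\qquad E_s+E_{s'}\supseteq[D,4M-D].
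\end{equation}

\medskip\noindent\emph{Step 2: $M$ is good with high probability.}
The pairs $(i,k-i)$ with $0\leq i<k/2$ depend on disjoint tosses, so $k\notin P_s+P_{s'}$ with probability at most $(3/4)^{k/2}$.

For $k\in[D,4M-D]$, there are at least $D-1$ pairs $(i,k-i)$ with both entries in $[0,2M-1]$. Each lies in $E_s\times E_{s'}$ with probability at least $1/4$. Each pair depends on at most two tosses, one toss being made for each set $\{g,g^{-1}\}$, and each toss affects at most four pairs. So we can select at least $(D-1)/7$ independent pairs, and $k\notin E_s+E_{s'}$ with probability at most $(3/4)^{(D-1)/7}$.

It follows that $\sum_M\Pr(M\text{ is not good})<\infty$.

\medskip\noindent\emph{Step 3: sumsets.}
Let $M$ be good. By \eqref{eq:good}, the number $e_s=\min P_s$ is at most $D$, and so it also equals $\min E_s$. Moreover, $\max E_s\geq2M-D$. Fix $n\geq2$ and $s_1,\dots,s_n\in S$, and put $T=D+\sum_{i\geq3}e_{s_i}\leq(n-1)D$. Then
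\begin{equation}\label{eq:full}
\sum_iP_{s_i}\supseteq[T,\infty),\qquad\sum_iE_{s_i}\supseteq[T,\,2nM-(n-1)D].
\end{equation}
The first inclusion is clear. The second follows by induction on $n$: the interval has length at least $2M$, so its translates by $\min E_s$ and $\max E_s$ overlap.

Suppose that $\sum_ik_i<T$, where $k_i\geq e_{s_i}$ for all $i$. Then each $k_i$ is less than $e_{s_i}+D<M$, so $k_i\in P_{s_i}$ if and only if $k_i\in E_{s_i}$. The two sumsets therefore agree below $T$. Together with \eqref{eq:full}, this shows that they agree at all integers up to $19nM/10$.

\medskip\noindent\emph{Step 4: balls.}
Define a set that does not depend on $M$ by
\[
U_n=\Big\{t_{s_1}\cdots t_{s_n}\zeta^{-k}\ \Big|\ s_1,\dots,s_n\in S,\ k\in\sum_iP_{s_i}\Big\}.
\]
The ball $X_M^n$ consists of the elements $t_{s_1}\cdots t_{s_n}\zeta^{nM-k}$ with $k\in\sum_iE_{s_i}$. We have $|\psi(t_{s_1}\cdots t_{s_n})|\leq n(1+\delta)\leq nM/10$, so an element $t_{s_1}\cdots t_{s_n}\zeta^{nM-k}$ with $\psi\geq0$ has $k\leq11nM/10$. For good $M$ and $n\geq2$, Step 3 therefore gives
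\begin{align}
X_M^n\cap\{\psi\geq0\}&=U_n\zeta^{nM}\cap\{\psi\geq0\},\label{eq:ball}\\
U_n&\supseteq\{g\mid\bar g\in S^n,\ \psi(g)\leq-nM/5\}.\label{eq:bulk}
\end{align}
In particular, $X_M^2$ contains $\zeta$ and a lift of each element of $S$, so $X_M$ generates $G$.

\medskip\noindent\emph{Step 5: counting.}
Let $N(n,M)$ be the number of conjugacy classes that meet $U_n$ and have $\psi>-nM$. Let $N_0(n)$ be the number of classes with $\psi=0$ whose image in $H$ meets $S^n$. Inversion preserves $X_M^n$ and changes the sign of $\psi$. So, for good $M$ and $n\geq2$, \eqref{eq:ball} and \eqref{eq:bulk} give
\[
\cc_{G,X_M}(n)=2N(n,M)+N_0(n).
\]
Now let $M<M'$ both be good. By \eqref{eq:bulk}, a class with $-nM'<\psi\leq-nM$ meets $U_n$ if and only if its image meets $S^n$. Over each class of $H$ there are exactly $n(M'-M)$ classes with $\psi$ in this range. Hence, for $n\geq2$,
\[
\cc_{G,X_{M'}}(n)-\cc_{G,X_M}(n)=2(M'-M)\,n\,\cc_{H,S}(n).
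\]
By Proposition~\ref{prop:quotient}, for each outcome of the tosses there is at most one good $M$ for which $X_M$ has an algebraic conjugacy growth series. Taking expectations and using Step 2, we conclude that
\[
\sum_M\pi_M\leq1+\sum_M\Pr(M\text{ is not good})<\infty.\qedhere
\]
\end{proof}

\end{document}
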